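\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\def\mn{\medskip\noindent}
\def\ep{\varepsilon}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\ZZ{\mathbb{Z}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cP{\mathcal{P}}
\def\cC{\mathcal{C}}
\def\cM{\mathcal{M}}

\begin{document}

\title{The Ordered Phase of Axelrod's Model \\ on Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Axelrod's model for the spread of culture, each individual has one of $q$ traits in each of $F$ features, and neighbors interact at a rate proportional to the number of traits they share. Simulations predict an ordered phase, in which one cultural domain ends up covering a positive fraction of a large network. We prove that this phase exists on bounded degree expanders, which include random $d$-regular graphs with $d\ge3$. For any $q$ and $\ep>0$, if $F$ is a large constant and the number of vertices $n\to\infty$, then with probability at least $1-e^{-cF}$ the system stays active for a time of order $n$ and ends with a domain of size at least $(1-\ep)n$. Hence a fixed number of features can order an arbitrarily large population.
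\end{abstract}

\section{Introduction}

The subject of this paper is the model of cultural change that Axelrod \cite{Ax} proposed in 1997. Individuals live on the vertices of a graph $G=(V,E)$. A {\it culture} is a list of $F$ features, such as language, dress, and diet, each of which takes one of $q\ge2$ values called traits. People imitate neighbors who already resemble them. Let the {\it overlap} $a_t(x,y)$ be the fraction of features in which $x$ and $y$ agree at time $t$, and let $h_t=1-a_t$. For each ordered pair of neighbors $(x,z)$ with different cultures,
\begin{center}
at rate $Fa_t(x,z)$, $x$ copies from $z$ one feature \\ chosen at random from those in which they differ.
\end{center}
On a regular graph this is Axelrod's rule, up to a constant change of time scale.

An edge is {\it active} if its overlap is strictly between 0 and 1. On a finite graph the system eventually freezes in a state with no active edges. The graph is then divided into connected domains with a common culture, and adjacent domains differ in every feature. Let $S_{\max}$ be the size of the largest domain and let $n=|V|$.

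Axelrod observed in simulations that adding features reduces the number of domains. Castellano, Marsili, and Vespignani \cite{CMV} found an {\it ordered phase} on the square lattice, in which $\EE S_{\max}/n$ stays away from 0 as $n\to\infty$, and a transition to a fragmented phase as $q$ grows. Klemm et al.\ \cite{KETS} found this transition on small worlds and random networks, and Vazquez and Redner \cite{VR} studied it with a mean-field approximation.

Rigorous results for fixed $F$ and $q$ have centered on $\ZZ$. There the model clusters when $q=2$, see Lanchier \cite{Lan} and Lanchier and Schweinsberg \cite{LSw}, and it fixates when $q/F$ is large, see Lanchier and Scarlatos \cite{LSc}. Li \cite{Li} studied the development of consensus on a finite square in a regime where both $F$ and $q$ are taken to be large. To our knowledge, the ordered phase has not been established for general $q$ on any family of graphs with a fixed degree bound, when $F$ is held fixed and $n\to\infty$. This order of limits is the difficult one. A positive fraction of the edges have overlap 0 from the start, the dynamics keep creating more, and we must prevent them from accumulating for a time that grows with $n$.

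As in the one-dimensional papers, we view each feature as a voter model with random rates. A feature in which $x$ and $z$ differ is copied in each direction at rate
$$
r_t(x,z)=a_t(x,z)/h_t(x,z)<F.
$$
We put $r_t=0$ when $h_t=0$. To construct the process, give each ordered pair of neighbors $(x,z)$ and each feature $f$ an independent Poisson process of points $(t,\lambda)\in(0,\infty)\times(0,F)$ with intensity 1. At such a point $x$ copies feature $f$ from $z$ if $\lambda\le r_{t-}(x,z)$. The rates are symmetric and common to all features. When $F$ is large a single feature has little effect on them, except on edges where the overlap is near 0 or 1. In this loose sense each feature is a voter model perturbation, compare \cite{CDP}.

\subsection{Random graphs}

Write $\partial S$ for the set of edges between $S$ and its complement. We need two properties of the graph.

\mn
(A1) $G$ is simple and all degrees are at most $M$, where $M\ge 3$.

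\mn
(A2) There is an $\alpha>0$ so that $|\partial S|\ge\alpha|S|$ whenever $|S|\le n/2$.

\mn
With probability tending to 1, these hold with a fixed $\alpha$ for random $d$-regular graphs with $d\ge3$, see \cite{Bol}. They also hold for the configuration model with degrees in $[3,M]$, conditioned to be simple, see Theorem 6.3.2 in \cite{RGD}. Unless we say otherwise, the initial traits are independent and uniform on $\{1,\dots,q\}$.

\begin{theorem}\label{order}
Given $M$, $\alpha$, $q$, and $\ep>0$, there are $F_0<\infty$ and $c>0$ with the following property. If $F\ge F_0$ is fixed and $n$ is large, then on every graph satisfying (A1) and (A2)
$$
\PP\big(S_{\max}\ge(1-\ep)n\big)\ge1-e^{-cF}.
$$
In particular, $\lim_{F\to\infty}\liminf_{n\to\infty}\EE S_{\max}/n=1$.
\end{theorem}

The geometry alone does not force this conclusion. If $q>M$, a proper coloring of $G$ repeated in all features is a frozen state with $S_{\max}=1$.

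\begin{remark}
The $F_0$ that comes from the proof grows very rapidly with $q$, so we do not locate the boundary of the ordered phase. We prove nothing about the fragmented phase or the final state on the square lattice. Our bound on the failure probability does not tend to 0 with $n$.
\end{remark}

\subsection{Comparison with a linear system}

Our strategy comes from the work of Huo and Durrett \cite{HD} on the latent voter model, which builds on \cite{CDP,CD}. On an expander, voting mixes the population much faster than the global frequencies change. Local statistics can therefore be estimated from the current frequencies, and an estimate for a bounded time interval can be repeated many times. Here the local statistic is the overlap. If the ancestry of $x$ is well mixed, then $x$ should share some traits with {\it any} neighbor.

To make this precise, identify the culture at $x$ with the vector $\xi_t(x)\in\{0,1\}^{F\times q}$ whose $(f,v)$ coordinate is 1 when feature $f$ has trait $v$. Put
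$$
\langle u,w\rangle=\frac1F\sum_{f,v}u^{f,v}w^{f,v},\qquad |u|^2=\langle u,u\rangle,\qquad \|u\|_1=\frac1F\sum_{f,v}|u^{f,v}|,
$$
and $\|u\|_\infty=\max|u^{f,v}|$, so that $|\langle u,w\rangle|\le\|u\|_1\|w\|_\infty$. Then
$$
a_t(x,y)=\langle\xi_t(x),\xi_t(y)\rangle,\qquad 2h_t(x,y)=\|\xi_t(x)-\xi_t(y)\|_1=|\xi_t(x)-\xi_t(y)|^2.
$$
Let $\cP$ be the convex hull of the cultures. If $u,w\in\cP$ then $|u|\le1$, $\|u\|_\infty\le1$, $0\le\langle u,w\rangle\le1$, and $|u-w|^2\le2$. The vector of trait frequencies is $p_t=n^{-1}\sum_x\xi_t(x)$, and $B(x,R)$ is the ball of radius $R$ around $x$.

Since the rates depend on the traits, ancestral lines are not ordinary random walks. The next result is our substitute for duality. One should think of $u_t(x)$ as the average initial culture of the ancestors of $x$.

\begin{theorem}\label{compare}
Assume only (A1). For each integer $T\ge1$ there are $R,F_0<\infty$ so that if $F\ge F_0$, then from any initial state the following holds with overwhelming probability. There are functions $u_t:V\to\cP$, piecewise constant in $t\in[0,T)$, such that

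\mn
(i) $u_t(x)$ is a convex combination of the $\xi_0(y)$ with $y\in B(x,R)$;

\mn
(ii) $n^{-1}\sum_xu_t(x)=p_0$, and $W_t=\sum_x|u_t(x)-p_0|^2$ is nonincreasing;

\mn
(iii) $\int_0^T(\cD_t+\cE_t)\,dt\le2n$, where
\begin{align*}
\cD_t&=\sum_{xy\in E}a_t(x,y)\,|u_t(x)-u_t(y)|^2,\\
\cE_t&=\sum_{xy\in E}\big(\langle u_t(x),u_t(y)\rangle-a_t(x,y)\big)^+.
\end{align*}
\end{theorem}

\begin{remark}
``With overwhelming probability'' means with probability at least $1-e^{-c'n}$ for $n\ge n_0$. The constants $c'>0$ and $n_0$ may depend on all the parameters, including $F$, but not on the graph or the initial state.
\end{remark}

\noindent
The bound on $\cD_t$ says that $u_t$ becomes flat across edges with substantial overlap. The bound on $\cE_t$ says that $u_t$ gives a lower bound for the overlaps. What makes these useful is that the right side of (iii) does not depend on $T$.

\subsection{Long time activity}

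Let $\eta=1/(8q)$. Call an edge {\it weak} if its overlap is less than $\eta$, and let $b_t$ be the number of weak edges at time $t$. Say that the population is {\it diverse} at time $t$ if
\begin{equation}\label{diverse}
\min_{w\in\cP}\,\langle p_t,w\rangle=\frac1F\sum_f\min_vp_t^{f,v}\ge4\eta.
\end{equation}

\begin{theorem}\label{persist}
Assume (A1) and (A2). Let $\tau=2^{-14}/(Mq^3)$ and $\delta>0$. There are $T,F_0<\infty$ and $c>0$ so that if $F\ge F_0$ is fixed and $n$ is large, then with probability at least $1-e^{-cF}$ the population is diverse at all times $t\le\tau n$ and
\begin{equation}\label{block}
\int_{jT}^{(j+1)T}b_t\,dt\le\delta Tn
\end{equation}
for all integers $0\le j\le\tau n/T$.
\end{theorem}

We will see in \eqref{active} that a diverse population with few weak edges has order $n$ active edges. Since random regular graphs look locally like trees, the proof also gives a result for an infinite graph.

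\begin{theorem}\label{tree}
Let $x,y$ be neighbors in the $d$-regular tree, $d\ge3$. If $F\ge F_0(d,q)$ then
$$
\liminf_{t\to\infty}\frac1t\int_0^t\PP\big(0<a_s(x,y)<1\big)\,ds>0.
$$
Hence the system neither clusters nor fixates.
\end{theorem}

Section 2 contains the proof of Theorem \ref{compare}. The main difficulty there comes from edges whose ends nearly agree, since $r_t$ is then not bounded independently of $F$. In Section 3 we prove Theorems \ref{persist} and \ref{tree}. In Section 4 we deduce Theorem \ref{order} by showing that one of the $F$ features nearly reaches consensus while most of the others have barely moved. The principle used there, that a frequency martingale must keep moving while the interaction graph stays well connected, was used by Basu and Sly \cite{BS} for the evolving voter model.

\section{Proof of Theorem \ref{compare}}

Throughout this section the initial state is fixed and arbitrary. The drift of $\xi_t(x)$ is $\sum_{z\sim x}J_t(x,z)$, where the flux
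$$
J_t(x,z)=r_t(x,z)\big(\xi_t(z)-\xi_t(x)\big)
$$
satisfies
\begin{equation}\label{flux}
J_t(z,x)=-J_t(x,z),\qquad \|J_t(x,z)\|_1\le2a_t(x,z).
\end{equation}
Each vertex changes at total rate at most $MF$.

\subsection{Concentration of local averages}

\begin{lemma}\label{conc}
Fix $R$, $F$, and $\beta>0$. For each $x$ let $\varphi_x\in[0,1]$ be a function of the path of the process on $B(x,R)\times[0,1]$. With overwhelming probability, $|\sum_x(\varphi_x-\EE\varphi_x)|\le\beta n$.
\end{lemma}

\begin{proof}
Let $A_x$ be the event that some self-avoiding path $y_0,\dots,y_\ell$ with $y_0\in B(x,R)$ has Poisson points on $(y_0,y_1),\dots,(y_{\ell-1},y_\ell)$ at decreasing times in $[0,1]$. For large $\ell$,
$$
\PP(A_x)\le M^{R+1}(MF^2)^\ell/\ell!\le\beta/4.
$$
Let $\varphi_x'$ be the value of $\varphi_x$ when only the points on edges inside $B(x,R+\ell)$ are used. Then $|\varphi_x-\varphi_x'|\le1_{A_x}$, and both $\varphi'_x$ and $A_x$ are determined by those points. Split $V$ into a bounded number of classes, in each of which the balls $B(x,R+\ell)$ are disjoint. Hoeffding's inequality in each class shows that, with overwhelming probability, $\sum_x\varphi_x'$ and $\sum_x1_{A_x}$ are within $\beta n/4$ of their means.
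\end{proof}

\subsection{Bounds for stiff clusters}

We first study a short time interval $[0,\Delta]$. Fix an integer $m\ge2$, then a small $\sigma>0$ depending on $m$ and $M$, and then a large $F$. Let $\Delta=\sigma^2$. Constants $C$ depend only on $M$, and constants $C_m$ only on $M$ and $m$. We call an edge $xz$

\begin{itemize}
\item {\it stiff} if $h_0(x,z)\le\sigma^3$,
\item {\it loose} if $h_0(x,z)\ge\sigma$,
\item {\it intermediate} otherwise.
\end{itemize}

\noindent
Let $I_t$ be the number of edges with $\sigma^3<h_t<\sigma$. Our error terms will be measured by
$$
\Theta=\sigma n+I_0+\EE I_\Delta.
$$
A {\it cluster} is a component of the graph with vertex set $V$ and the stiff edges. It is {\it small} if it has at most $m$ vertices. Let $\Lambda$ be the union of the other clusters.

Let $Fs(x)$ be the number of changes at $x$ in $[0,\Delta]$. It is dominated by a Poisson variable with mean $MF\Delta$, so
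\begin{equation}\label{sbd}
\EE s(x)\le M\Delta,\qquad \PP(s(x)>2M\Delta)\le e^{-MF\Delta/3}.
\end{equation}
For $t\le\Delta$ we have $\|\xi_t(x)-\xi_0(x)\|_1\le2s(x)$ and $|h_t(x,z)-h_0(x,z)|\le s(x)+s(z)$.

\begin{lemma}\label{Hbd}
Let $H$ be the sum of $h_\Delta(x,z)$ over the stiff edges. Then $\EE H\le C\Delta\Theta$.
\end{lemma}

\begin{proof}
If $xz$ is stiff and $s(x),s(z)\le2M\Delta$, then $h_\Delta(x,z)\le\sigma^3+4M\Delta<\sigma$. Such an edge either has $h_\Delta\le\sigma^3=\sigma\Delta$ or is counted in $I_\Delta$. By \eqref{sbd}, the expected number of other stiff edges is at most $\sigma\Delta n$ when $F$ is large.
\end{proof}

Let $\Phi$ be the sum of $a_0(x,z)$ over the loose edges with at least one end in $\Lambda$. This measures the rate at which new traits enter the large clusters. It has to be small because each new trait causes many changes on average before it disappears, while the total rate of changes is bounded.

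\begin{lemma}\label{Phibd}
$\Phi\le Cn/\sqrt m+C_m\Theta$.
\end{lemma}

\begin{proof}
Let $B_x=B(x,2m)$. Say that $x$ is {\it calm} if $s\le2M\Delta$ on $B(x,2m+1)$. In this case every loose edge $yz$ that touches $B_x$ has $h_0/2\le h_t\le2h_0$ for $t\le\Delta$, and hence
\begin{equation}\label{rbd}
r^-(y,z):=\frac{(a_0(y,z)-4M\Delta)^+}{2h_0(y,z)}\le r_t(y,z)\le\frac2\sigma.
\end{equation}

Call a triple $(x,z,f)$ {\it admissible} if

\begin{itemize}
\item $x\in\Lambda$, the edge $xz$ is loose, and its ends differ in feature $f$ at time 0;
\item no intermediate edge touches $B_x$;
\item the ends of every stiff edge that touches $B_x$ agree in feature $f$ at time 0.
\end{itemize}

\noindent
The second condition excludes at most $C_mI_0$ pairs $(x,z)$. For each remaining pair, the third excludes at most $C_m\sigma^3F$ features, which leaves at least $Fh_0(x,z)/2$.

An $f$-{\it mark} is a Poisson point of feature $f$ on a loose edge with $t\le\Delta$ and $\lambda\le2/\sigma$. An admissible triple is {\it seeded} if the edges that touch $B(x,4m)$ carry exactly one $f$-mark, and this mark, the seed, is on $(x,z)$ and has $\lambda\le r^-(x,z)$. The mean number of $f$-marks on these edges is at most $C_m\sigma$, so the triple is seeded with probability at least $\Delta r^-(x,z)/2$. Summing gives
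\begin{equation}\label{seeds}
\EE\,\#\{\hbox{seeded triples}\}\ge\frac{F\Delta}8(\Phi-C_m\Theta).
\end{equation}
Distinct seeded triples with the same $f$ have disjoint balls $B_x$.

Consider a seeded triple, and let $v$ and $w$ be the initial traits of $x$ and $z$ in feature $f$. Let $\cC$ be the set of vertices joined to $x$ by at most $m$ stiff edges. They all start with trait $v$, and $|\cC|>m$ since $x\in\Lambda$. After the time of the seed, record $+1$ whenever a copy of feature $f$ across a stiff edge inside $\cC$ turns a $v$ into a $w$, and $-1$ whenever such a copy turns a $w$ into a $v$. If this sequence is finite, extend it with independent fair signs. Conditional on the Poisson processes of the loose edges, the two kinds of events have equal rates, so the signs are independent and fair. We say that the triple {\it survives} if the first $m$ partial sums are nonnegative. This has conditional probability
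\begin{equation}\label{ballot}
2^{-m}\binom m{\lfloor m/2\rfloor}\ge\frac1{2\sqrt m}.
\end{equation}

We claim that if the triple is seeded and survives, and $x$ is calm, then either

\mn
(a) feature $f$ changes at least $m$ times in $B_x$ during $[0,\Delta]$, or

\mn
(b) the ends of some stiff edge in $B_x$ differ in feature $f$ at time $\Delta$.

\mn
Suppose that (a) fails. In this paragraph all changes refer to feature $f$. By \eqref{rbd}, every change in $B_x$ that is not caused by the seed is a copy across a stiff edge. The ends of that edge agreed at time 0. So the first change of a vertex in $B_x$ is either caused by the seed, or is a copy across a stiff edge from a vertex that changed earlier. Trace these first changes backward from a changed vertex in $B(x,m)$. Fewer than $m$ vertices of $B_x$ change, so the resulting path stays in $B_x$, has at most $m-1$ vertices, and ends with the seed. It follows that nothing in $B(x,m)$ changes before the seed, and so the seed gives $x$ the trait $w$. It also follows that all later changes in $\cC$ are copies across stiff edges inside $\cC$. The number of $w$'s in $\cC$ at time $\Delta$ is therefore 1 plus a sum of fewer than $m$ of our signs. It lies in $[1,m]$, and since $\cC$ is connected by stiff edges and $|\cC|>m$, (b) holds.

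Since the balls are disjoint for each $f$, at most $(F/m)\sum_xs(x)$ seeded triples satisfy (a), and at most $FH$ satisfy (b). By \eqref{sbd}, the expected number of triples with $x$ not calm is at most $F\Delta\sigma n$ for large $F$. Using \eqref{seeds} and \eqref{ballot},
$$
\frac{F\Delta}{16\sqrt m}(\Phi-C_m\Theta)\le\frac{FM\Delta n}m+F\,\EE H+F\Delta\sigma n.
$$
The result now follows from Lemma \ref{Hbd}.
\end{proof}

The next lemma says that the cultures in the large clusters are nearly constant in time.

\begin{lemma}\label{static}
$\EE\sum_{x\in\Lambda}\|\xi_\Delta(x)-\xi_0(x)\|_1\le\Delta\,(Cn/\sqrt m+C_m\Theta)$.
\end{lemma}

\begin{proof}
Let $Z_f$ be the set of endpoints of the stiff edges whose ends differ in feature $f$ at time 0, and let $\psi_f(x)=\min\{1,\mathrm{dist}(x,Z_f)/m\}$. Since $\sum_f|Z_f|\le M\sigma^3Fn$,
\begin{equation}\label{psibd}
\frac1F\sum_{x,f}(1-\psi_f(x))\le C_m\sigma\Delta n.
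\end{equation}
Put $g^{f,v}(x)=\psi_f(x)\xi_0^{f,v}(x)$ for $x\in\Lambda$ and $g(x)=0$ otherwise, and let $A_t=\sum_x\langle g(x),\xi_t(x)\rangle$. Then $F(A_0-A_\Delta)$ is the sum of $\psi_f(x)$ over the $x\in\Lambda$ and $f$ for which the traits at times 0 and $\Delta$ differ. So by \eqref{psibd},
$$
\frac12\sum_{x\in\Lambda}\|\xi_\Delta(x)-\xi_0(x)\|_1\le A_0-A_\Delta+C_m\sigma\Delta n.
$$

By \eqref{flux}, the drift of $A_t$ is $\sum_{xz\in E}\langle g(x)-g(z),J_t(x,z)\rangle$. On a stiff edge $\|g(x)-g(z)\|_\infty\le1/m$, because for each $f$ either the initial traits agree or $\psi_f$ vanishes at both ends. Any other edge contributes only if it touches $\Lambda$, and then its contribution has size at most $2(a_0(x,z)+s(x)+s(z))$. Hence
$$
\EE(A_0-A_\Delta)\le C\Delta\,(n/m+\Phi+I_0+\Delta n),
$$
and Lemma \ref{Phibd} finishes the proof.
\end{proof}

\subsection{One step of the comparison}

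Give weight $\omega=1$ to the stiff edges, $\omega=r_0$ to the loose edges that do not touch $\Lambda$, and $\omega=0$ to all others. Note that $\omega\le1/\sigma$. Let
$$
Lg(x)=\sum_{z\sim x}\omega(x,z)(g(z)-g(x)).
$$
Let $\Pi$ replace a function by its average on each small cluster and leave it unchanged on $\Lambda$. Put
$$
Q=\Pi\,(\mathrm{Id}+\Delta L).
$$
For $\sigma\le1/(2M)$, the matrix $Q$ is doubly stochastic, and $Q(x,y)=0$ when $\mathrm{dist}(x,y)>m$. The symmetric matrix $-\Delta L$ has eigenvalues $\mu\in[0,1]$, for which $1-(1-\mu)^2\ge\mu$, and $\Pi$ is an orthogonal projection. Also $\omega\ge a_0$ on every edge not counted in $\Phi$ or $I_0$. So for all $g:V\to\cP$,
\begin{equation}\label{dissip}
\Delta\sum_{xy\in E}a_0(x,y)|g(x)-g(y)|^2\le\sum_x\big(|g(x)|^2-|Qg(x)|^2\big)+2\Delta(\Phi+I_0).
\end{equation}

\begin{lemma}\label{step}
Given $\kappa>0$ there are $m$, $C_*$, and $\sigma_0>0$ with the following property. If $\sigma\le\sigma_0$, $R<\infty$, and $F\ge F_0(\kappa,\sigma,R)$, then with overwhelming probability there is a $\zeta:V\to[0,1]$ so that
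\begin{equation}\label{pair}
a_\Delta(x,y)\ge\langle Q\xi_0(x),Q\xi_0(y)\rangle-\zeta(x)-\zeta(y)
\end{equation}
whenever $\mathrm{dist}(x,y)\le R$, and
\begin{equation}\label{total}
\Phi+I_0+\frac1\Delta\sum_x\zeta(x)\le\kappa n+C_*(I_0+I_\Delta).
\end{equation}
\end{lemma}

\begin{proof}
Let $Y_t(x)=\Pi\xi_t(x)$ for $x\notin\Lambda$ and $Y_t(x)=\xi_0(x)$ for $x\in\Lambda$. Let $D_t(x)$ be the drift of $Y_t(x)$, and put $D^*=\Pi L\xi_0$. Then
$$
Q\xi_0=Y_0+\Delta D^*,\qquad\|D^*(x)\|_1\le2M,\qquad\|D^*(x)\|_\infty\le M/\sigma.
$$
The triangle inequality along stiff edges gives $\sum_{x\notin\Lambda}\|\xi_\Delta(x)-Y_\Delta(x)\|_1\le2mH$. So by Lemmas \ref{Hbd} and \ref{static},
\begin{equation}\label{err1}
\EE\sum_x\|\xi_\Delta(x)-Y_\Delta(x)\|_1\le\Delta\,(Cn/\sqrt m+C_m\Theta).
\end{equation}

We next compare $D_t$ with $D^*$. On $\Lambda$ we have $D_t=0$ and $\|D^*\|_1\le2M\sigma^3$. On a small cluster $X$ the terms from stiff edges cancel. Thus $|X|D_t$ is the sum of $J_t(y,z)$ over $y\in X$ and edges $yz$ that are not stiff, while $|X|D^*$ is the sum of $J_0(y,z)$ over $y\in X$ and loose edges $yz$ with $z\notin\Lambda$. On a loose edge,
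\begin{equation}\label{Jlip}
\|J_t(y,z)-J_0(y,z)\|_1\le6\bar s/\sigma,\qquad\hbox{where }\bar s=s(y)+s(z).
\end{equation}
This is clear if $h_t=0$, since then $\bar s\ge\sigma$. Otherwise write $J_t=a_tw_t/h_t$ with $w_t=\xi_t(z)-\xi_t(y)$. From $\|w_t\|_1=2h_t$, $\|w_t-w_0\|_1\le2\bar s$, and $|h_t-h_0|\le\bar s$ we get $\|w_t/h_t-w_0/h_0\|_1\le4\bar s/h_0$, and \eqref{Jlip} follows. Using \eqref{flux} for the edges that appear in $D_t$ but not in $D^*$, we have for $t\le\Delta$
\begin{equation}\label{err2}
\EE\sum_x\|D_t(x)-D^*(x)\|_1\le C(\Phi+\Theta).
\end{equation}

The processes $Y(x)$ and $Y(y)$ either are equal or never jump together. In both cases the covariation term in the product rule is nonnegative, so
\begin{align*}
\langle Y_\Delta(x),Y_\Delta(y)\rangle\ge{}&\langle Y_0(x),Y_0(y)\rangle+\cM(x,y)\\
&+\int_0^\Delta\big(\langle D_t(x),Y_t(y)\rangle+\langle Y_t(x),D_t(y)\rangle\big)\,dt.
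\end{align*}
Here $\cM(x,y)$ is the value at time $\Delta$ of a mean zero martingale with jumps of size at most $4/F$, occurring at rate at most $2mMF$. Thus $\EE\cM(x,y)^2\le32mM\Delta/F$. We also have
\begin{gather*}
|\langle D_t(x),Y_t(y)\rangle-\langle D^*(x),Y_0(y)\rangle|\le\|D_t(x)-D^*(x)\|_1+(2M/\sigma)\,\Pi s(y),\\
\Delta^2|\langle D^*(x),D^*(y)\rangle|\le2M^2\sigma\Delta.
\end{gather*}
It follows that \eqref{pair} holds if $\zeta(x)$ is the minimum of 1 and
\begin{align*}
\|\xi_\Delta(x)-Y_\Delta(x)\|_1&+\int_0^\Delta\|D_t(x)-D^*(x)\|_1\,dt\\
&+2M\sigma\,\Pi s(x)+M^2\sigma\Delta+\max_{y\in B(x,R)}|\cM(x,y)|.
\end{align*}
The last term has mean at most $\sigma\Delta$ when $F$ is large. By \eqref{sbd}, \eqref{err1}, \eqref{err2}, and Lemma \ref{Phibd},
$$
\Phi+I_0+\frac1\Delta\,\EE\sum_x\zeta(x)\le\frac{Cn}{\sqrt m}+C_m(\sigma n+I_0+\EE I_\Delta).
$$
Choose $m$ so that $C/\sqrt m\le\kappa/4$, let $C_*=C_m$, and take $\sigma_0\le\kappa/(4C_*)$ small enough for the earlier lemmas. For the given initial state, $\zeta(x)$ is determined by the path on $B(x,R+m)$. Applying Lemma \ref{conc} to $\sum_x\zeta(x)$ and to $I_\Delta/M$ gives \eqref{total}.
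\end{proof}

\subsection{Choice of the scale}

Lemma \ref{step} is useful only if there are few intermediate edges. We arrange this by trying many values of $\sigma$.

\begin{proof}[Proof of Theorem \ref{compare}]
Let $\kappa$ be small, and take $m,C_*,\sigma_0$ from Lemma \ref{step}. We may suppose that $1/\sigma_0$ is an integer and $\sigma_0\le\kappa$. Fix an integer $k\ge4C_*M/\kappa$, and for $0\le i<k$ put
$$
\sigma_i=\sigma_0^{3^i},\qquad\Delta_i=\sigma_i^2.
$$
Let $\Gamma=\Delta_{k-1}\ZZ\cap[0,T+1)$ and $R=1+2mT/\Delta_{k-1}$. None of these depends on $F$ or $n$. Take $F$ large enough for Lemma \ref{step} to apply with this $R$ and every $\sigma_i$. By the Markov property and a Poisson tail bound, with overwhelming probability the following holds for all $i<k$ and $t\in\Gamma$. The conclusion of Lemma \ref{step} is true on $[t,t+\Delta_i]$ with $\sigma=\sigma_i$, and this interval contains at most $2MF\Delta_in$ changes. The rest of the argument is deterministic on this event.

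The intervals $(\sigma_i^3,\sigma_i)$ are disjoint. So for some $i$, the average over $t\in\Gamma$ of $I_t$, defined with $\sigma=\sigma_i$, is at most $Mn/k$. Let $\Delta=\Delta_i$ and $K=T/\Delta$. The set $\Gamma$ splits into progressions with step $\Delta$, each having $(T+1)/\Delta$ terms. One of them, $t_j=t_0+j\Delta$ with $0\le t_0<\Delta$, has
$$
\Delta\sum_{j=0}^KI_{t_j}\le(T+1)Mn/k.
$$
Let $Q_j$, $\Phi_j$, and $\zeta_j$ be the objects associated with $[t_j,t_{j+1}]$. By \eqref{total},
\begin{equation}\label{Abd}
A:=\sum_{j<K}\Big(\Delta\Phi_j+\Delta I_{t_j}+\sum_x\zeta_j(x)\Big)\le2\kappa Tn.
\end{equation}

Let $P_0=\mathrm{Id}$ and $P_{j+1}=Q_jP_j$, and define
$$
u_t=P_j\xi_0\qquad\hbox{for }j\Delta\le t<(j+1)\Delta.
$$
Since the $Q_j$ are doubly stochastic and have range at most $m$, (i) and (ii) hold.

To prove (iii), let $\chi_0=0$ and $\chi_{j+1}=Q_j\chi_j+\zeta_j$, so that $\sum_x\chi_j(x)\le A$. The inner product in \eqref{pair} equals $\sum_{x',y'}Q(x,x')Q(y,y')a_0(x',y')$. So by induction, if $\mathrm{dist}(x,y)\le R-2mj$ then
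$$
a_{t_j}(x,y)\ge\langle P_j\xi_{t_0}(x),P_j\xi_{t_0}(y)\rangle-\chi_j(x)-\chi_j(y).
$$
This covers all edges and all $j\le K$. Our bound on the number of changes implies that for $j\Delta\le t<(j+1)\Delta$,
$$
\sum_x\|P_j\xi_{t_0}(x)-u_t(x)\|_1\le4M\Delta n,\qquad\sum_{xy\in E}|a_t(x,y)-a_{t_j}(x,y)|\le2M^2\Delta n.
$$
Hence $\cE_t\le MA+6M^2\Delta n$. Next use \eqref{dissip} at time $t_j$ with $g=P_j\xi_0$ and sum over $j$. The first term on the right telescopes, and we get
$$
\int_0^T\cD_t\,dt\le n+2A+4M^2T\Delta n.
$$
By \eqref{Abd} and $\Delta\le\kappa$, the integral in (iii) is at most $n+CT^2\kappa n$. This is at most $2n$ if $\kappa$ was chosen small enough.
\end{proof}

\section{Proofs of Theorems \ref{persist} and \ref{tree}}

From now on we assume (A2) as well. Cheeger's inequality, see \cite{Moh}, says that with $\gamma=\alpha^2/(2M)$
\begin{equation}\label{gap}
\gamma\sum_x|g(x)-\bar g|^2\le\sum_{xy\in E}|g(x)-g(y)|^2,
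\end{equation}
where $\bar g$ is the average of $g$. Summing over coordinates extends this to vector valued $g$. We may decrease $\delta$ so that $\delta\le\gamma\eta^2/3$. Let
$$
C_0=\frac M{\gamma\eta^3}+\frac1\eta,
$$
and fix an integer $T\ge4C_0/\delta$. We will use Theorem \ref{compare} on intervals of length $2T$.

\subsection{Bounding the number of weak edges}

\begin{lemma}\label{repair}
Suppose that the population is diverse at time 0 and that the conclusion of Theorem \ref{compare} holds on $[0,2T)$. If $\int_0^Tb_t\,dt\le\delta Tn$ then $\int_T^{2T}b_t\,dt\le\delta Tn$.
\end{lemma}

\begin{proof}
Apply \eqref{gap} to $u_t$ and separate the weak edges from the others. This gives $\gamma W_t\le\cD_t/\eta+2b_t$. Since $W_t$ is nonincreasing, integrating over $[0,T]$ shows that
$$
\gamma TW_T\le2n/\eta+2\delta Tn\le3\delta Tn.
$$
Thus $W_t\le\eta^2n$ for all $t\in[T,2T)$.

Fix such a $t$. Let $g(x)=\min\{|u_t(x)-p_0|,2\eta\}$ and $U=\{x:g(x)=2\eta\}$. If $x\notin U$, then \eqref{diverse} implies that for every $y$
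$$
\langle u_t(x),u_t(y)\rangle\ge\langle p_0,u_t(y)\rangle-2\eta\ge2\eta.
$$
So each weak edge with an end outside $U$ contributes at least $\eta$ to $\cE_t$, and there are at most $\cE_t/\eta$ such edges. Edges with both ends in $U$ have $g(x)=g(y)$. On every edge $|g(x)-g(y)|\le\min\{1,|u_t(x)-u_t(y)|\}$. Therefore
$$
\sum_{xy\in E}(g(x)-g(y))^2\le(\cD_t+\cE_t)/\eta.
$$
On the other hand, $\bar g\le(W_t/n)^{1/2}\le\eta$, so by \eqref{gap} the left side is at least $\gamma\eta^2|U|$. We conclude that
$$
b_t\le M|U|+\cE_t/\eta\le C_0(\cD_t+\cE_t).
$$
Integrating over $[T,2T]$ gives at most $2C_0n\le\delta Tn$.
\end{proof}

\subsection{Iteration argument}

\begin{lemma}\label{iterate}
If $F$ is large, then with overwhelming probability \eqref{block} holds for $j=0$, and for every $1\le j\le n$ such that the population is diverse at times $0,T,\dots,(j-1)T$.
\end{lemma}

\begin{proof}
By the Markov property and a union bound, with overwhelming probability the conclusion of Theorem \ref{compare} holds on $[jT,(j+2)T)$ for all $j\le n$. By Lemma \ref{repair} and induction, it remains to treat $j=0$.

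Call $x$ exceptional if two vertices of $B(x,R+1)$ have initial overlap less than $2\eta$. For distinct vertices, the initial overlap is an average of $F$ independent indicators with mean $8\eta$. Since $R$ does not depend on $F$, the probability that $x$ is exceptional is at most $\delta/(4M)$ for large $F$. Vertices whose balls are disjoint are exceptional independently. So, as in Lemma \ref{conc}, with overwhelming probability there are at most $\delta n/(2M)$ exceptional vertices.

If $x$ is not exceptional and $y\sim x$, then (i) gives $\langle u_t(x),u_t(y)\rangle\ge2\eta$. Hence $b_t\le\delta n/2+\cE_t/\eta$ for $t\le T$, and the integral over $[0,T]$ is at most $\delta Tn/2+2n/\eta\le\delta Tn$.
\end{proof}

\subsection{Results for the trait frequencies}

Let $N_t^{f,v}=np_t^{f,v}$ be the number of vertices with trait $v$ in feature $f$. It jumps up by 1 and down by 1 at the same rate, namely the sum of $r_t$ over the edges on which exactly one end has that trait. In particular it is a bounded martingale, which shows that the system freezes almost surely.

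Fix $v$. We can generate the process by first choosing the time, the feature, and the unoriented edge of the next change, and then using a fair coin to decide which end copies. When the change affects $N^{f,v}$, take this coin from a list reserved for feature $f$. It follows that
\begin{equation}\label{srw}
N_t^{f,v}=N_0^{f,v}+S^{f,v}\big(\hbox{number of jumps of $N^{f,v}$ by time }t\big),
\end{equation}
where for each fixed $v$ the $S^{1,v},\dots,S^{F,v}$ are independent simple random walks started at 0.

\begin{proof}[Proof of Theorem \ref{persist}]
By Lemma \ref{iterate} it is enough to show that the population stays diverse up to time $\tau n$. With probability tending to 1, all $N_0^{f,v}\ge7n/(8q)$ and there are at most $2MF\tau n^2$ changes by time $\tau n$. On this event at most $F/8$ features have more than $\ell=16M\tau n^2$ changes.

By Kolmogorov's inequality,
$$
\PP\Big(\max_{i\le\ell}|S^{f,v}(i)|>\frac n{8q}\Big)\le\frac{64q^2\ell}{n^2}=\frac1{16q}.
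$$
For fixed $v$ these events are independent. By Hoeffding's inequality and a union bound over $v$, with probability at least $1-qe^{-F/(128q^2)}$ they occur for at most $F/(8q)$ features for each $v$.

There remain at least $3F/4$ features in which every trait has frequency at least $3/(4q)$ at all times $t\le\tau n$. The average in \eqref{diverse} is then at least $9/(16q)>4\eta$.
\end{proof}

If the population is diverse then $|p_t|^2\le F^{-1}\sum_f\max_vp_t^{f,v}\le1-4\eta$. Applying \eqref{gap} to $\xi_t$ gives $\sum_{xy\in E}h_t(x,y)\ge2\gamma\eta n$, so
\begin{equation}\label{active}
\#\{\hbox{active edges at time }t\}\ge2\gamma\eta n-b_t.
\end{equation}

\begin{proof}[Proof of Theorem \ref{tree}]
Random $d$-regular graphs satisfy (A2) with a fixed $\alpha$ and have few short cycles. So there is a sequence $G_n$ of $d$-regular graphs that satisfy (A2) and converge locally to the tree. Fix $j$. By \eqref{srw}, the frequencies on $G_n$ stay close to $1/q$ up to time $(j+1)T$ with probability tending to 1. Lemma \ref{iterate} and \eqref{active} then show that for large $n$ the expected number of active edges, averaged over $[jT,(j+1)T]$, is at least $\gamma\eta n$.

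The argument with $A_x$ in Lemma \ref{conc} shows that, over a bounded time, the process near an edge is approximately determined by the initial traits and Poisson points in a bounded ball. Letting $n\to\infty$, we find that on the tree
$$
\frac1T\int_{jT}^{(j+1)T}\PP\big(0<a_t(x,y)<1\big)\,dt\ge\frac{2\gamma\eta}d\qquad\hbox{for every }j.
$$
This proves the inequality and rules out clustering. While $xy$ is active, $x$ changes at rate at least 1. If $x$ changed only finitely often almost surely, then $xy$ would be active for a finite total time, and the averages would tend to 0.
\end{proof}

\section{Proof of Theorem \ref{order}}

Choose $0<\rho\le1/(4q)$ so that $2\rho(1+M/\alpha)\le\min\{\ep,1/4\}$, and let
$$
\theta=\eta\alpha\rho\tau/2.
$$
These constants do not depend on $F$.

\begin{lemma}\label{lucky}
There is a $c>0$ so that if $F$ and then $n$ are large, then with probability at least $1-e^{-cF}$ some feature $f$ has $N^{f,1}\ge(1-2\rho)n$ in the frozen state.
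\end{lemma}

\begin{proof}
Call $f$ {\it lucky} if
$$
\Big|S^{f,1}(i)-\frac{2i}{\theta n}\Big|<\frac{\rho n}2\qquad\hbox{for all }i\le\theta n^2.
$$
By Donsker's theorem, this has probability at least some $\pi=\pi(\rho,\theta)>0$ for large $n$. The walks are independent, so there is a lucky feature with probability at least $1-(1-\pi)^F$.

In addition, we may suppose that the following three events occur. By Theorem \ref{persist} with $\delta=\alpha\rho/4$, the first fails with probability exponentially small in $F$. The other two fail with probability tending to 0 as $n\to\infty$.

\begin{itemize}
\item $\int_0^{\tau n}b_t\,dt\le\alpha\rho\tau n^2/2$.
\item $N_0^{f,1}\ge2\rho n$ for all $f$.
\item For all $f$, the number of jumps of $N^{f,1}$ by time $\tau n$ differs from the integral of its jump rate by less than $\theta n^2$. (The difference is a martingale with variance at most $MF\tau n^2$.)
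\end{itemize}

Let $f$ be lucky. Within $\theta n^2$ steps the walk $S^{f,1}$ rises above $n$, and during these steps it never falls more than $\rho n$ below an earlier value. Since $N^{f,1}\le n$, \eqref{srw} shows that $N^{f,1}$ makes fewer than $\theta n^2$ jumps in all, and never falls more than $\rho n$ below an earlier value. In particular it stays at least $\rho n$.

Suppose that it never reaches $(1-\rho)n$. By (A2), at all times there are at least $\alpha\rho n$ edges on which exactly one end has trait 1 in feature $f$. Those that are not weak have $r_t\ge\eta$. The integral of the jump rate up to time $\tau n$ is therefore at least
$$
2\eta\int_0^{\tau n}(\alpha\rho n-b_t)\,dt\ge\eta\alpha\rho\tau n^2=2\theta n^2,
$$
which contradicts the third event. So $N^{f,1}$ reaches $(1-\rho)n$, and after that it is always at least $(1-2\rho)n$.
\end{proof}

To finish the proof, let $f$ be as in Lemma \ref{lucky} and let $A$ be the set of vertices with trait 1 in feature $f$ in the frozen state. An edge with both ends in $A$ has positive overlap and is not active, so its overlap is 1. Each connected component of $A$ therefore has a single culture.

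Let $S$ be a union of components of $A$ with $|S|\le n/2$. Every edge of $\partial S$ has an end outside $A$, so (A2) gives
$$
|S|\le2M\rho n/\alpha\le n/4.
$$
Add the components of size at most $n/2$ one at a time. At each stage the union has at most $n/4+n/4$ vertices, so the last display applies again, and their total size is at most $2M\rho n/\alpha$. The rest of $A$ is a single component with at least
$$
(1-2\rho-2M\rho/\alpha)\,n\ge(1-\ep)n
$$
vertices. This proves Theorem \ref{order}. \qed

\begin{thebibliography}{99}

\bibitem{Ax} Axelrod, R. (1997) The dissemination of culture: a model with local convergence and global polarization. {\it J. Conflict Resolution} 41, 203--226.

\bibitem{BS} Basu, R., and Sly, A. (2017) Evolving voter model on dense random graphs. {\it Ann. Appl. Probab.} 27, 1235--1288.

\bibitem{Bol} Bollob\'as, B. (1988) The isoperimetric number of random regular graphs. {\it European J. Combin.} 9, 241--244.

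\bibitem{CMV} Castellano, C., Marsili, M., and Vespignani, A. (2000) Nonequilibrium phase transition in a model for social influence. {\it Phys. Rev. Lett.} 85, 3536--3539.

\bibitem{CD} Cox, J.T., and Durrett, R. (2016) Evolutionary games on the torus with weak selection. {\it Stochastic Process. Appl.} 126, 2388--2409.

\bibitem{CDP} Cox, J.T., Durrett, R., and Perkins, E.A. (2013) Voter model perturbations and reaction diffusion equations. {\it Ast\'erisque} 349.

\bibitem{RGD} Durrett, R. (2007) {\it Random Graph Dynamics.} Cambridge University Press.

\bibitem{HD} Huo, R., and Durrett, R. (2016) Latent voter model on locally tree-like random graphs. arXiv preprint.

\bibitem{KETS} Klemm, K., Egu\'iluz, V.M., Toral, R., and San Miguel, M. (2003) Nonequilibrium transitions in complex networks: a model of social interaction. {\it Phys. Rev. E} 67, 026120.

\bibitem{Lan} Lanchier, N. (2012) The Axelrod model for the dissemination of culture revisited. {\it Ann. Appl. Probab.} 22, 860--880.

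\bibitem{LSc} Lanchier, N., and Scarlatos, S. (2013) Fixation in the one-dimensional Axelrod model. {\it Ann. Appl. Probab.} 23, 2538--2559.

\bibitem{LSw} Lanchier, N., and Schweinsberg, J. (2012) Consensus in the two-state Axelrod model. {\it Stochastic Process. Appl.} 122, 3701--3717.

\bibitem{Li} Li, J. (2014) {\it Axelrod's Model in Two Dimensions.} Ph.D. thesis, Duke University.

\bibitem{Moh} Mohar, B. (1989) Isoperimetric numbers of graphs. {\it J. Combin. Theory Ser. B} 47, 274--291.

\bibitem{VR} Vazquez, F., and Redner, S. (2007) Non-monotonicity and divergent time scale in Axelrod model dynamics. {\it Europhys. Lett.} 78, 18002.

\end{thebibliography}

\end{document}
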